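# From submodule categories to preprojective algebras in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Zhang proved that the submodule category of $k[x]/(x^n)$, modulo finitely many objects, is the module category of a preprojective algebra. We show that the submodule category of any commutative uniserial ring $\Lambda$ of length $n$, modulo finitely many objects, depends only on $n$ and $\Lambda/\mathfrak m^{\lfloor (n-1)/5\rfloor}$, where $\mathfrak m$ is the maximal ideal. For $n\le 10$, subgroup embeddings in $p^n$-bounded abelian groups are therefore equivalent, up to finitely many objects, to modules over a preprojective algebra over $\mathbb F_p$. This was known for $n\le6$. We also show that it is false for every $n\ge12$.

## 1. Introduction

Let $\Lambda$ be a commutative local uniserial ring of length $n$, with maximal ideal $(t)$ and residue field $k$. The main examples are $\mathbb Z/p^n$ and $k[x]/(x^n)$. Let $\mathcal S(\Lambda)$ be the category of pairs $(X,Y)$, where $Y$ is a finitely generated $\Lambda$-module and $X\subseteq Y$ is a submodule. The *type* of $(X,Y)$ is the triple of partitions describing $X$, $Y$ and $Y/X$.

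For a set $\mathcal K$ of objects, $\mathcal S(\Lambda)/\mathcal K$ denotes the quotient by the maps factoring through $\operatorname{add}\mathcal K$.

### Previous results

Ringel and Zhang [RZ, Theorem 1] proved that $\mathcal S(k[x]/(x^n))$, modulo $2n$ indecomposables, is equivalent to $\operatorname{mod}\Pi_{n-1}(k)$. Here $\Pi_{n-1}(k)$ is the preprojective algebra of type $\mathbb A_{n-1}$. Eiríksson [E] and Hafezi [Ha] generalized this, replacing $\Pi_{n-1}(k)$ by the stable Auslander algebra. For $\mathbb Z/p^n$ that ring has characteristic $p^{\lfloor n/2\rfloor}$, so it is not an algebra over a field when $n\ge4$.

Gao, Külshammer, Kvamme and Psaroudakis [GKKP] constructed a bijection between the indecomposables over $\mathbb Z/p^n$ and over $\mathbb F_p[x]/(x^n)$ for $n\le3$, for monomorphism categories of all acyclic quivers.

The best previous comparison for $\mathcal S(\Lambda)$ known to me is Schlegel's solution of the Birkhoff problem [S]. He proves, using computer calculations, that for $n\le6$ a quotient of $\mathcal S(\Lambda)$ by finitely many objects depends only on $n$ and $k$. He factors out $\mathcal S(\Lambda/(t^{n-1}))$, which has infinitely many indecomposables when $n\ge7$. In that range $\mathcal S(\Lambda)$ is wild [RS].

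### New results

For a module $V$, let $\operatorname{Fac}V$ be the category of quotients of finite direct sums of copies of $V$.

**Theorem A.** Let $n\ge6$ and $r=\lfloor (n-1)/5\rfloor$.

1. There are a $\mathbb Z[t]$-algebra $\Gamma$, finitely generated as an abelian group, and an idempotent $e\in\Gamma$, both depending only on $n$, with the following property. For every $\Lambda$ of length $n$ there is a set $\mathcal K$ of $\frac{n(n+3)}2+30$ indecomposables such that
$$\mathcal S(\Lambda)/\mathcal K\simeq\operatorname{Fac}(e\bar\Gamma)\subseteq\operatorname{mod}\bar\Gamma,\qquad \bar\Gamma=\Gamma\otimes_{\mathbb Z[t]}\Lambda/(t^r).$$
2. If $\Lambda'$ also has length $n$ and $\Lambda/(t^r)\cong\Lambda'/(t'^r)$, then $\mathcal S(\Lambda)/\mathcal K\simeq\mathcal S(\Lambda')/\mathcal K'$. The induced bijection of indecomposables extends to a bijection between all isomorphism classes of $\mathcal S(\Lambda)$ and of $\mathcal S(\Lambda')$. It preserves direct sums, types, lengths of endomorphism rings, and endomorphism rings modulo their radicals.

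**Corollary B.** If $\Lambda/(t^r)$ contains a field, then $\mathcal S(\Lambda)/\mathcal K$ is equivalent to a quotient of $\operatorname{mod}\Pi_{n-1}(k)$ by $\binom n2+30$ indecomposables. This applies to every $\Lambda$ with $6\le n\le10$.

Moreover, let $\lambda$ be a partition with parts at most $10$. Let $Y$ be the abelian $p$-group and $Y'$ the nilpotent $\mathbb F_p[x]$-module given by $\lambda$. There is a bijection between the $\operatorname{Aut}Y$-orbits of subgroups of $Y$ and the $\operatorname{Aut}Y'$-orbits of submodules of $Y'$ that preserves types and orbit sizes.

One can also obtain an entire module category, as in [RZ]. The exponent $\lfloor n/2\rfloor$ of the stable Auslander algebra then drops to $\lceil(n-2)/5\rceil$.

**Theorem C.** Let $n\ge3$ and $s=\lceil (n-2)/5\rceil$. There is a $\mathbb Z[t]$-algebra $\Gamma_0$, finitely generated as an abelian group and depending only on $n$, such that $\mathcal S(\Lambda)$ modulo $\frac{n(n+3)}2$ indecomposables is equivalent to $\operatorname{mod}(\Gamma_0\otimes_{\mathbb Z[t]}\Lambda/(t^s))$. For $n\le7$ this is the module category of a finite-dimensional $k$-algebra.

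**Theorem D.** Let $n\ge6$. For every finite set $\mathcal K$, the element $t^{\lfloor n/6\rfloor-1}$ does not annihilate $\mathcal S(\Lambda)/\mathcal K$. In particular, for $n\ge12$ no quotient of $\mathcal S(\mathbb Z/p^n)$ by finitely many objects is equivalent to an $\mathbb F_p$-linear category.

Thus $\mathcal S(\mathbb Z/p^n)$ and $\operatorname{mod}\Pi_{n-1}(\mathbb F_p)$ are equivalent up to finitely many objects for $n\le10$, and are not for $n\ge12$. The single case $n=11$ is not decided here.

The method borrows from cluster-tilting theory. Describing a quotient category by two-term presentations goes back to [BMR] and [IY], and rigid modules over preprojective algebras were studied in [GLS]. The new ingredient is a construction over $\mathbb Z$ that alternately raises $n$ and takes syzygies, together with the fact that five such steps cost only one power of $t$ (Lemma 4.1). No computer calculation is used.

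## 2. Preliminaries

By Cohen's structure theorem, $\Lambda=R/(t^n)$ for a complete discrete valuation ring $R$ with uniformizer $t$; see [Hu]. The letter $R$ always denotes such a ring, regarded as a $\mathbb Z[t]$-algebra.

Let $A=\mathbb Z[a,b]$, graded by $\deg a=1$ and $\deg b=-1$, and put $t=ab$. Write $L_R=L\otimes_{\mathbb Z[t]}R$. Each homogeneous component of $A_R=R[a,b]/(ab-t)$ is free over $R$ on a power of $a$ or $b$. All maps and extensions of graded modules have degree zero.

Let $\mathcal A_n=\mathcal A_n(R)$ be the category of finitely generated graded $A_R$-modules concentrated in degrees $1,\dots,n-1$. Its simple objects are $k_1,\dots,k_{n-1}$. Let $\mathcal L_n$ be the category of graded $A$-modules concentrated in these degrees that are free of finite rank over $\mathbb Z$. We call them *lattices*. For $0<i<n$ put
$$P_i=P_i^n=A/(a^{n-i},b^i),\quad\text{with generator in degree }i,$$
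and let $\mathcal P_n=\{P_1^n,\dots,P_{n-1}^n\}$.

The object $P_i$, respectively $(P_i)_R$, represents $M\mapsto M_i$. These objects are therefore projective generators of $\mathcal L_n$, respectively $\mathcal A_n$. Degreewise duality, with $a$ and $b$ interchanged, sends $P_i$ to $P_{n-i}$. Over $\mathbb Z$ this is clear from the monomial basis. Over $R$, using Matlis duality $D$, it holds because $A_R/(a^{n-i},b^i)$ is an artinian complete intersection.

Hence both categories are Frobenius. We write $\mathcal C$ for the stable category of $\mathcal A_n$, and $\Sigma=\Omega^{-1}$ for its shift. Lower-case $\hom$ and $\operatorname{ext}^1$ denote lengths over $R$.

### Duality

The unique maximal homogeneous ideal of $A_R$ is generated by the regular sequence $a,b$, whose degrees sum to zero. For $M,N\in\mathcal A_n$, the graded complexes $\mathrm{RHom}(M,N)$ and $\mathrm{RHom}(N,M)$ are perfect, have homology of finite length, and are $A_R$-dual to one another. Graded local duality [BH, §3.6] therefore gives natural isomorphisms
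$$\operatorname{Ext}^j_{A_R}(M,N)\cong D\operatorname{Ext}^{2-j}_{A_R}(N,M).\tag{2.1}$$
Since $\mathcal A_n$ is closed under extensions, its $\operatorname{Ext}^1$ is that of $A_R$. So the Auslander–Reiten translation of $\mathcal A_n$ is $\tau=\Omega^{-1}$. Also,
$$\hom(M,N)-\operatorname{ext}^1(M,N)+\hom(N,M)\tag{2.2}$$
is additive on exact sequences in each variable. By the Koszul resolution, its values on simples form the Cartan matrix of type $\mathbb A_{n-1}$. Thus (2.2) depends only on the lengths of the $M_i$ and $N_i$. Over a field this is Crawley-Boevey's formula [CB].

### The Ringel–Zhang functor

We recall the construction of [RZ, §6], due to Auslander and Reiten, in the form we need.

Put $C_i=\Lambda/(t^i)$. A finitely presented contravariant functor $F$ on $\underline{\operatorname{mod}}\,\Lambda$ gives an object $\bigoplus_iF(C_i)$ of $\mathcal A_n$. Here $a$ is induced by the projections $C_{i+1}\to C_i$, and $b$ by the inclusions $t\colon C_{i-1}\to C_i$. The module $\underline{\operatorname{Hom}}(C_j,C_i)$ is generated by the canonical map and has length $\min(i,j,n-i,n-j)$. So $\underline{\operatorname{Hom}}(-,C_i)$ corresponds to $(P_i)_R$, and this identifies the functor category with $\mathcal A_n$. For $R=k[[t]]$ it is $\operatorname{mod}\Pi_{n-1}(k)$.

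For $E=(X,Y)$ and $W=Y/X$, define $G(E)\in\mathcal A_n$ by the exact sequence of functors on $\operatorname{mod}\Lambda$
$$0\to\operatorname{Hom}(-,X)\to\operatorname{Hom}(-,Y)\to\operatorname{Hom}(-,W)\to G(E)\to0.$$
Every finitely presented functor vanishing on $\Lambda$ arises in this way. Morphisms in $\mathcal S(\Lambda)$ are the chain maps between these projective resolutions. This gives an exact sequence
$$0\to\operatorname{Hom}(W,X')\to\operatorname{Hom}(W,Y')\oplus\operatorname{Hom}(Y,X')\to\operatorname{Hom}(E,E')\to\operatorname{Hom}(GE,GE')\to0.\tag{2.3}$$
Consequently $G$ induces an equivalence $\mathcal S(\Lambda)/\mathcal V\simeq\mathcal A_n$, where $\mathcal V$ consists of the $2n$ objects $(0,C_i)$ and $(C_i,C_i)$. The indecomposable projectives correspond to the pairs $(t^i\Lambda,\Lambda)$ with $0<i<n$.

The triangle $X\to Y\to W\to\Omega_\Lambda^{-1}X$ gives a projective resolution in $\mathcal A_n$:
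$$\cdots\to\underline{\operatorname{Hom}}(-,\Omega_\Lambda W)\to\underline{\operatorname{Hom}}(-,X)\to\underline{\operatorname{Hom}}(-,Y)\to\underline{\operatorname{Hom}}(-,W)\to G(E)\to0.\tag{2.4}$$
Hence $\Omega^3M\cong M\circ\Omega_\Lambda^{-1}$ in $\mathcal C$. The functor $\Omega_\Lambda^{-1}$ interchanges $C_i$ with $C_{n-i}$, and projections with inclusions. Therefore
$$\Omega^3M\cong M^\nu\quad\text{in }\mathcal C,\tag{2.5}$$
where $M^\nu$ arises from $M$ by interchanging the degrees $i$ and $n-i$, and the operators $a$ and $b$.

**Lemma 2.1.** Let $E$ be indecomposable, with $G(E)$ nonzero and not projective. Then $X$ and $W$ have no summand $\Lambda$. For $i<n$, the multiplicities of $C_i$ in $W,Y,X$ are $\dim_k\mathcal C(GE,\Sigma^jk_i)$ for $j=0,1,2$, respectively. These numbers determine the type of $E$.

*Proof.* The maps $X\to Y$ and $Y\to W$ are radical, since $E$ has no summand in $\mathcal V$. As $\Lambda$ is projective and injective, this gives the first assertion. The stable map $W\to\Omega^{-1}_\Lambda X$ is also radical, since the image of the induced map of functors is $G(E)$, which has no projective summand. So (2.4) is minimal, which gives the multiplicities. The multiplicity of $\Lambda$ in $Y$ is then determined by lengths. ∎

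## 3. Admissible pairs

If $F$ is a prime field, base change of a lattice $L$ to $F[[t]]$ gives $L_F:=L\otimes_{\mathbb Z}F$.

**Lemma 3.1.** Base change $\mathcal L_n\to\mathcal A_n(R)$ is exact. For lattices $X,Y$, the group $\operatorname{Ext}^1(X,Y)$ is torsion-free if and only if $\dim\operatorname{Hom}(X_F,Y_F)$ is the same for all prime fields $F$. In that case, for every $R$,
$$\underline{\operatorname{Hom}}(X,Y)_R\cong\mathcal C(X_R,Y_R).$$

*Proof.* Let $H$ be a $\mathbb Z[t]$-module that is free of finite rank over $\mathbb Z$, with $t$ nilpotent. The filtration by the kernels of the powers of $t$ has subquotients that are sums of copies of $\mathbb Z[t]/(t)$. Since $t$ is a nonzerodivisor in $R$, we get $\operatorname{Tor}_1^{\mathbb Z[t]}(H,R)=0$. This proves exactness.

Take a projective resolution $Q_\bullet$ of $X$ in $\mathcal L_n$, and consider $d\colon\operatorname{Hom}(Q_0,Y)\to\operatorname{Hom}(Q_1,Y)$. Its formation commutes with base change. Its cokernel contains $\operatorname{Ext}^1(X,Y)$, and the quotient embeds in the free group $\operatorname{Hom}(Q_2,Y)$. So $\operatorname{Ext}^1(X,Y)$ is torsion-free exactly when $\operatorname{coker}d$ is, that is, when $d$ has the same rank over all prime fields.

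In this case the vanishing of Tor shows that $\ker d=\operatorname{Hom}(X,Y)$ commutes with base change. The same holds for $\operatorname{Hom}(X,P)$ with $P$ projective, since $\operatorname{Ext}^1(X,P)=0$. Choose a surjection $P\to Y$ and take the cokernel of $\operatorname{Hom}(X,P)\to\operatorname{Hom}(X,Y)$ to obtain the last claim. ∎

**Definition.** An *admissible pair* in $\mathcal L_n$ consists of finite sets of lattices $\mathcal U\subseteq\mathcal Z$, with $\mathcal P_n\subseteq\mathcal U$, such that the following hold for every $R$.

- **(A1)** The modules $Z_R$, for $Z\in\mathcal Z$, are indecomposable and pairwise nonisomorphic, and their endomorphism rings have residue field $k$. The graded dimensions of the top and the socle of $Z_F$ do not depend on the prime field $F$.
- **(A2)** $\operatorname{Ext}^1(Z,Z')$ is torsion-free for $Z,Z'\in\mathcal Z$.
- **(A3)** $\operatorname{Ext}^1(U_R,Z_R)=0$ for $U\in\mathcal U$ and $Z\in\mathcal Z$.
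- **(A4)** Every $M\in\mathcal A_n(R)$ admits an exact sequence $0\to Z\to U\to M\to0$ with $Z\in\operatorname{add}\mathcal Z_R$ and $U\in\operatorname{add}\mathcal U_R$.

Suppose that $L\in\mathcal L_n$ and that $L/(a,b)L$ is torsion-free. By (A1), this holds for the members of $\mathcal Z$. There is then a surjection $P\to L$ from a sum of members of $\mathcal P_n$ with kernel contained in $(a,b)P$. It is unique up to isomorphism, and all its base changes are projective covers. We denote its kernel by $\Omega_nL$.

**Proposition 3.2.** If $(\mathcal U,\mathcal Z)$ is admissible in $\mathcal L_{n-1}$, then
$$(\Omega_n\mathcal U\cup\mathcal P_n,\ \Omega_n\mathcal Z\cup\mathcal P_n)$$
is admissible in $\mathcal L_n$. Each of the two sets has gained $n-1$ members.

*Proof.* We first show that $(\mathcal U\cup\mathcal P_n,\mathcal Z\cup\mathcal P_n)$ is admissible in $\mathcal L_n$. The new members are projective-injective and are nonzero in degree $n-1$. The groups $\operatorname{Ext}^1$ between old members are unchanged. This gives (A1)–(A3).

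For $M\in\mathcal A_n$, let $\rho M$ be its largest submodule in $\mathcal A_{n-1}$. Explicitly,
$$(\rho M)_i=\ker(a^{n-1-i}\colon M_i\to M_{n-1}).$$
Since $a^{n-i}M_i=0$, we have $bM\subseteq\rho M$. Thus $M/\rho M$ is a chain of $k$-vector spaces with injective maps $a$, ending in degree $n-1$. It is therefore a direct sum of modules $(P_i^n/bP_i^n)_R$. Moreover, both over $R$ and over $\mathbb Z$,
$$\rho P_i^n=bP_i^n\cong P_{i-1}^{n-1},\qquad\text{where }P_0^{n-1}=0.\tag{3.1}$$
So there is a map $P\to M$, with $P$ projective, that induces $P/\rho P\cong M/\rho M$. It gives an exact sequence
$$0\to\rho P\to P\oplus\rho M\to M\to0.$$
Choose $0\to Z\to U\to\rho M\to0$ as in (A4). The kernel of $P\oplus U\to M$ is an extension of $\rho P$ by $Z$. It splits, because $\rho P$ is projective in $\mathcal A_{n-1}$. This proves (A4).

Now apply $\Omega_n$ to the old members. It is an autoequivalence of the stable categories and commutes with base change. So (A2), (A3) and the first sentence of (A1) persist, and (A4) persists by the horseshoe lemma.

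It remains to check tops and socles. The socle of $\Omega Z_F$ is that of the projective cover of $Z_F$, so it is determined by the top of $Z_F$. The top of $\Omega Z_F$ is given by the numbers $\operatorname{ext}^1(Z_F,k_i)$. These do not depend on $F$, by (2.2) and (A1). ∎

We use two starting pairs. The first is $(\mathcal P_2,\mathcal P_2)$, which is admissible because $\mathcal A_2=\operatorname{mod}k$. The second is an integral form of the well-known list of the $40$ indecomposable $\Pi_4$-modules.

**Proposition 3.3.** There is an admissible pair $(\mathcal P_5,\mathcal Z)$ in $\mathcal L_5$ with $|\mathcal Z|=40$.

*Proof.* A diagram such as $(1\to2\leftarrow3)$ denotes the lattice with $\mathbb Z$ in each displayed degree. The operators $a,b$ act as the identity along the displayed arrows and as zero otherwise. Consider the following lattices.

| $j$ | $L_j$ | ranks of $\Omega L_j,\ L_j,\ \Omega^{-1}L_j$ |
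|---|---|---|
| 1 | $(1)$ | 3, 1, 3 |
| 2 | $(2\leftarrow3)$ | 4, 2, 4 |
| 3 | $(2\leftarrow3\to4)$ | 3, 3, 7 |
| 4 | $(1\to2\leftarrow3\to4)$ | 6, 4, 6 |
| 5 | $(1\to2)$ | 2, 2, 4 |
| 6 | $(2)$ | 5, 1, 5 |

Their projective covers and injective envelopes are defined over $\mathbb Z$, and are read off from the sources and sinks of the diagrams. The ranks follow, since $P_1,\dots,P_4$ have ranks $4,6,6,4$.

Let $\mathcal Z$ consist of $\mathcal P_5$ and the lattices $\Omega^\epsilon L_j$ and $\Omega^\epsilon L_j^\nu$ for $\epsilon\in\{-1,0,1\}$.

Fix $R$ and omit it from the notation. By (2.5), the nonprojective members are the $\Omega^iL_j$ with $i\in\mathbb Z/6$. The six triples in the table are nonconstant and are different as multisets, and $L_j^\nu\not\cong L_j$. So these $36$ modules are pairwise nonisomorphic. Since $\operatorname{End}L_j=k$, they are indecomposable and their endomorphism rings have residue field $k$.

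The diagrams give nonsplit exact sequences
$$\begin{aligned}
&0\to L_1\to(1\leftarrow2\to3\to4)\to(2\to3\to4)\to0,\\
&0\to L_2\to(1\to2\leftarrow3)\oplus(2\leftarrow3\leftarrow4)\to(1\to2\leftarrow3\leftarrow4)\to0,\\
&0\to L_3\to L_4\oplus L_2\to(1\to2\leftarrow3)\to0,\\
&0\to L_5\to L_4\to(3\to4)\to0.
\end{aligned}$$
In each, the right term is $\Omega$ of the left term. The first two middle terms are $\Omega^{-1}L_2^\nu$ and $\Omega L_3\oplus\Omega^{-1}L_1$. By (2.1), $\operatorname{Ext}^1(\Omega L_j,L_j)\cong D\,\underline{\operatorname{End}}\,L_j$ has length one. As $\tau=\Omega^{-1}$, all four sequences are almost split.

There is also the standard almost split sequence
$$0\to\Omega L_6=\operatorname{rad}P_2\to P_2\oplus L_4\to P_2/\operatorname{soc}P_2\to0.$$
Thus $L_3$, $L_5$ and $\Omega L_6$ have irreducible maps to $L_4$. Their lengths add up to $10$, the length of $\tau L_4\oplus L_4$. So their sum is the middle term of the almost split sequence ending in $L_4$.

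Applying powers of $\Omega$ gives the almost split sequences ending in all $36$ modules, apart from projective middle summands. The projective $P_i$ occurs only in the sequence starting in $\operatorname{rad}P_i=\Omega k_i$, and it occurs there once. Our $40$ modules therefore form a component of the Auslander–Reiten quiver. A finite component for a connected Artin algebra contains all indecomposables [ARS, Theorem VI.1.4]. Hence $\operatorname{add}\mathcal Z_R=\mathcal A_5$, which gives (A4). Condition (A3) is trivial.

Finally, work over a prime field. For indecomposables $X,Y$ we have
$$\hom(X,Y)-\hom(X,E_Y)+\hom(X,\tau Y)=\delta_{XY},$$
where $E_Y$ is the middle term of the almost split sequence ending in $Y$. For projective $Y$, read $E_Y=\operatorname{rad}Y$ and $\tau Y=0$. So the matrix $(\hom(X,Y))$ is the inverse of a $40\times40$ integer matrix, which by the above does not depend on the field. This gives (A2), by Lemma 3.1. It also gives the rest of (A1), since the simples belong to the list. ∎

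## 4. Five steps cost one power of $t$

Say that $c\in\mathbb Z[t]$ *stably kills* $X$ in $\mathcal L_n$ if $c\cdot\mathrm{id}_X$ factors through a projective of $\mathcal L_n$.

**Lemma 4.1.** Let $X_0\in\mathcal P_N$ and $X_j=\Omega_{N+j}X_{j-1}$. For $0\le j\le5$, the element $t$ stably kills $X_j$ in $\mathcal L_{N+j}$.

*Proof.* In $\mathcal L_{N+j}$, the element $t$ stably kills $X_j$ if and only if it stably kills $X_{j-1}$. A map from $X_{j-1}$ to a projective $P$ of $\mathcal L_{N+j}$ lands in $\rho P$, which is projective in $\mathcal L_{N+j-1}$ by (3.1). So the assertion for $j$ implies the assertion for $j-1$. It therefore suffices to show that $t$ stably kills $X_4$ in $\mathcal L_{N+5}$.

Write $X_0=A/(a^u,b^v)$, where $u,v\ge1$ and $u+v=N$. Its generator has degree $v$.

*Step 1.* The cover of $X_0$ is $A/(a^{u+1},b^v)$. So $X_1\cong A/(a,b^v)$, with generator in degree $N$.

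*Step 2.* The cover of $X_1$ is $A/(a^2,b^N)$. So $X_2$ is the ideal $(b^v,a)$ of this ring. It has rank $u+N$, and its generators have degrees $u$ and $N+1$.

*Step 3.* The cover of $X_2$ is
$$Ay_1\oplus Ay_2=A/(a^{v+3},b^u)\oplus A/(a^2,b^{N+1}).$$
The elements $ay_1-b^vy_2$ and $ay_2$, of degrees $u+1$ and $N+2$, lie in the kernel. Modulo the submodule they generate, the cover is spanned by the $u+N$ elements $b^jy_1$ $(j<u)$ and $b^jy_2$ $(j<N)$. So they generate $X_3$, which has rank $u(v+2)+N+2$.

*Step 4.* The cover of $X_3$ is
$$Az_1\oplus Az_2=A/(a^{v+3},b^{u+1})\oplus A/(a^2,b^{N+2}).$$
The elements
$$w_1=ab^uz_1+b^Nz_2,\qquad w_2=az_2,\qquad w_3=a^{v+2}z_1,$$
of degrees $2$, $N+3$ and $N+3$, lie in the kernel. Modulo the submodule they generate, the cover is spanned by $a^ib^jz_1$ $(i\le v+1,\ j<u)$, $b^uz_1$ and $b^jz_2$ $(j\le N)$. The number of these elements is the rank of $X_3$. So the $w_i$ generate $X_4$, which has rank $2N+5$.

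The generators satisfy
$$aw_2=aw_3=b^2w_1=0,\qquad abw_1=b^{N+1}w_2,\qquad a^{v+1}w_1=b^uw_3.\tag{4.1}$$
These relations imply $b^{N+2}w_2=0$ and $b^{u+1}w_3=a^vb^{N+1}w_2=0$. The abstract module they define is therefore spanned by
$$a^iw_1\ (i\le v),\qquad bw_1,\qquad b^jw_2\ (j\le N+1),\qquad b^jw_3\ (j\le u).$$
These are $2N+5$ elements, so (4.1) is a presentation of $X_4$.

*Step 5.* Let $P=P_{N+3}^{N+5}=A/(a^2,b^{N+3})$. Define $\varphi\colon X_4\to P$ and $\psi\colon P\to X_4$ by
$$\varphi(w_1)=b^{N+1},\quad\varphi(w_2)=ab,\quad\varphi(w_3)=0,\qquad\psi(1)=w_2.$$
The map $\varphi$ respects (4.1); for the last relation use $v+1\ge2$. We have $\psi\varphi(w_i)=abw_i$ for each $i$. Thus $\psi\varphi=t\cdot\mathrm{id}$. ∎

**Proposition 4.2.** Start with an admissible pair $(\mathcal P_m,\mathcal Z_m)$ in $\mathcal L_m$, and apply Proposition 3.2 repeatedly to obtain $(\mathcal U_n,\mathcal Z_n)$. If $r\ge1$ and $n\le m+5r$, then $t^r$ stably kills every member of $\mathcal U_n$ in $\mathcal L_n$.

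*Proof.* For $n\le m+5$ this follows from Lemma 4.1. Otherwise let $\mathcal W\subseteq\mathcal U_n$ consist of the members originating in $\mathcal P_{n-5},\dots,\mathcal P_n$. By Lemma 4.1, $t$ stably kills each of them.

By induction on $r$, multiplication by $t^{r-1}$ on a member of $\mathcal U_{n-5}$ factors through $\operatorname{add}\mathcal P_{n-5}$. If $c\cdot\mathrm{id}_X$ factors through $W$, then $c\cdot\mathrm{id}_{\Omega_jX}$ factors through the sum of $\Omega_jW$ and a projective of $\mathcal L_j$. This holds because $\Omega_j$ is a $\mathbb Z[t]$-linear functor on the stable category.

Applying this five times shows that $t^{r-1}\mathrm{id}_U$ factors through $\operatorname{add}\mathcal W$ for every $U\in\mathcal U_n$. Now multiply by $t$. ∎

## 5. The equivalences

Fix an admissible pair $(\mathcal U,\mathcal Z)$ in $\mathcal L_n$, and $r\ge1$ such that $t^r$ stably kills the members of $\mathcal U$. Let $T$ be the direct sum of the members of $\mathcal Z$. Put $\Gamma=\underline{\operatorname{End}}\,T$, and let $e$ be the projection onto the members of $\mathcal U$.

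By (A2) and Lemma 3.1, $\mathcal C(T_R,T_R)=\Gamma_R$. Thus $\mathcal C(T_R,-)$ identifies $\operatorname{add}\mathcal Z_R\subseteq\mathcal C$ with the finitely generated projective right $\Gamma_R$-modules. Put $\bar\Gamma=\Gamma_R/(t^r)$. Since $t^re=0$, we have $e\Gamma_R=e\bar\Gamma$.

Call a morphism $f\colon Z\to U$ in $\mathcal C$ a *presentation* if $Z$ is a finite sum of members of $\mathcal Z_R$ and $U$ is a finite sum of members of $\mathcal U_R$. Write $M(f)$ for its cone, and $F(f)=\operatorname{coker}\mathcal C(T_R,f)$. Up to isomorphism, every object of $\mathcal C$ is some $M(f)$, by (A4), and the modules $F(f)$ are exactly the objects of $\operatorname{Fac}(e\bar\Gamma)$.

**Proposition 5.1.** The assignment $M(f)\mapsto F(f)$ gives an equivalence
$$\mathcal C/\Sigma\mathcal Z_R\simeq\operatorname{Fac}(e\bar\Gamma).$$

*Proof.* Consider triangles of two presentations,
$$Z\xrightarrow{f}U\xrightarrow{g}M\to\Sigma Z,\qquad Z'\xrightarrow{f'}U'\xrightarrow{g'}M'\to\Sigma Z'.$$
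By (A3), $\mathcal C(U,\Sigma\mathcal Z_R)=0$. So composition with $g'$ gives
$$\mathcal C(U,U')/f'\mathcal C(U,Z')\cong\mathcal C(U,M').$$
For the same reason, a map $h\colon M\to M'$ satisfies $hg=0$ exactly when it factors through $\operatorname{add}\Sigma\mathcal Z_R$. A map $g'u$ has the form $hg$ exactly when $g'uf=0$, that is, when $uf\in f'\mathcal C(Z,Z')$.

The morphisms $M\to M'$ in the quotient category are therefore
$$\{u\in\mathcal C(U,U'):uf\in f'\mathcal C(Z,Z')\}\,/\,f'\mathcal C(U,Z').$$
This is $\operatorname{Hom}_{\Gamma_R}(F(f),F(f'))$, and the identification respects composition. ∎

Consider the composite
$$\mathcal S(\Lambda)\xrightarrow{G}\mathcal A_n\to\mathcal C\to\operatorname{Fac}(e\bar\Gamma).$$
Each functor is full and dense, with kernel generated by objects, so the same holds for the composite [RZ, Appendix]. It kills $2n+|\mathcal Z|$ indecomposables: those of $\mathcal V$, those sent to projectives, and those sent to nonzero members of $\Sigma\mathcal Z_R$.

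**Proof of Theorem A(1).** Start with Proposition 3.3. Then $|\mathcal Z_n|=\binom n2+30$. For $r=\lfloor(n-1)/5\rfloor$ we have $n\le5+5r$. Apply Propositions 4.2 and 5.1. ∎

**Proof of Theorem C.** Start with $(\mathcal P_2,\mathcal P_2)$. Then $\mathcal U_n=\mathcal Z_n$ has $\binom n2$ members, and $n\le2+5s$. Apply the same two propositions. Here $e=1$, so $\operatorname{Fac}(e\bar\Gamma)=\operatorname{mod}\bar\Gamma$. ∎

## 6. Proof of Theorem A(2) and Corollary B

Write $\Lambda'=R'/(t'^n)$. Choose $t'$ so that the given isomorphism $R/(t^r)\cong R'/(t'^r)$ sends $t$ to $t'$. The two rings then have the same $\bar\Gamma$, which gives the equivalence.

A presentation is a matrix with entries in $e\bar\Gamma$. So the presentations over $R$ and over $R'$ are the same. Write $M'(f)$ for the cone over $R'$.

**The bijection.** As a map of projective $\Gamma_R$-modules, $f$ is the direct sum of a minimal projective presentation $f_0$ of $F(f)$, an isomorphism, and a map $Q\to0$. Thus
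$$M(f)\cong M(f_0)\oplus\Sigma Q.$$
By Proposition 5.1 and Krull–Schmidt cancellation, the isomorphism class of $M(f)$ determines those of $F(f)$ and $Q$, and conversely.

The source of $f$ is the sum of $Q$ and the projective cover of the image of $f$. This image is a $\bar\Gamma$-module that is the same for $R$ and $R'$. Hence the multiplicities of the members of $\mathcal Z$ in $Q$ are the same for both rings.

It follows that $M(f)\mapsto M'(f)$ is a well-defined bijection between the isomorphism classes of the two stable categories. It respects direct sums and agrees with the equivalence. Extend it to the submodule categories by matching the remaining indecomposables $(0,C_i)$, $(C_i,C_i)$ and $(t^i\Lambda,\Lambda)$ with their namesakes.

For an indecomposable outside $\mathcal K$, the equivalence preserves the endomorphism ring modulo its radical. For one in $\mathcal K$ this ring is $k$, by (A1). So it is preserved for all objects.

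**Types.** Let $Q_\bullet$ be a complete projective resolution in $\mathcal L_n$ of $Z\in\mathcal Z$. By Lemma 3.1, its base change is a complete resolution of $Z_R$. Hence
$$\mathcal C(Z_R,\Sigma^jk_i)=H^j\operatorname{Hom}_A(Q_\bullet,k_i),$$
and this depends only on $k$.

Write a presentation as $f=\sum f_\alpha\otimes c_\alpha$, with maps $f_\alpha$ of lattices and scalars $c_\alpha$. On these spaces it induces $\sum\bar c_\alpha f_\alpha^*$, where $\bar c_\alpha\in k$. This map is the same for $R$ and $R'$. By the long exact sequence of a triangle, so is $\dim\mathcal C(M(f),\Sigma^jk_i)$. Lemma 2.1 now shows that types are preserved.

**Lengths of endomorphism rings.** Let $M=M(f)$ with $f\colon Z\to U$, and put
$$\varepsilon(f)=\operatorname{length}\ \mathcal C(Z,U)\big/\big(\mathcal C(U,U)f+f\,\mathcal C(Z,Z)\big).$$
This number is computed in $\bar\Gamma$. We claim that
$$\operatorname{ext}^1(M,M)=2\varepsilon(f)+\operatorname{ext}^1(Z,Z).\tag{6.1}$$
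Consider the exact sequence
$$\mathcal C(U,M)\to\mathcal C(Z,M)\to\mathcal C(M,\Sigma M)\to\mathcal C(U,\Sigma M)\to\mathcal C(Z,\Sigma M).\tag{6.2}$$
By (A3) and (2.1), the map $\mathcal C(U,U)\to\mathcal C(U,M)$ is onto, and there is an exact sequence
$$\mathcal C(Z,Z)\to\mathcal C(Z,U)\to\mathcal C(Z,M)\to\mathcal C(Z,\Sigma Z)\to0.$$
So the first map of (6.2) has cokernel of length $\varepsilon(f)+\operatorname{ext}^1(Z,Z)$.

By (2.1), the kernel of the last map of (6.2) is dual to the cokernel of $\mathcal C(M,\Sigma Z)\to\mathcal C(M,\Sigma U)$. For $V\in\operatorname{add}\mathcal Z_R$, condition (A3) gives
$$\mathcal C(M,\Sigma V)=\mathcal C(Z,V)/\mathcal C(U,V)f.$$
That cokernel therefore has length $\varepsilon(f)$. This proves (6.1).

By (A2) and the proof of Lemma 3.1, $\hom(Z,Z)$ equals the rank of the corresponding endomorphism ring over $\mathbb Z$. By (2.2), $\operatorname{ext}^1(Z,Z)$ is then independent of $R$. So the bijection preserves $\operatorname{ext}^1(GE,GE)$ for all $E\in\mathcal S(\Lambda)$.

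The type of $E$ determines the lengths of the components of $G(E)$. Hence (2.2) shows that $\hom(GE,GE)$ is preserved, and (2.3) shows that the length of $\operatorname{End}E$ is preserved. This proves Theorem A(2). ∎

**Proof of Corollary B.** If $\Lambda/(t^r)$ contains a field, it is isomorphic to $k[x]/(x^r)$ by Cohen's theorem. Compare $\Lambda$ with $\Lambda'=k[x]/(x^n)$, for which $\mathcal A_n=\operatorname{mod}\Pi_{n-1}(k)$. This gives the first assertion.

For the second take $n=10$. The orbits are the isomorphism classes of pairs with ambient partition $\lambda$. The orbit of $X$ has size $|\operatorname{Aut}(0,Y)|/|\operatorname{Aut}(X,Y)|$. The number of units of a finite ring is determined by its order and its quotient by the radical, and Theorem A(2) preserves both. ∎

## 7. Proof of Theorem D

We use a thickened version of the classical one-parameter family of $\Pi_5$-modules. Put $d=\lfloor n/6\rfloor$, $\alpha=a^d$, $\beta=b^d$ and $\pi=\alpha\beta=t^d$.

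For $M\in\mathcal A_n$, let $H(M)$ be the cokernel of the endomorphism
$$(m,m')\mapsto(\pi m+z\beta^2m',\ \alpha^2m+\pi m')$$
of $(M_{2d}\oplus M_{4d})\otimes_RR[z]$. This defines an $R$-linear functor to finitely generated $R[z]$-modules.

Let $g\in R[z]$ be monic, with irreducible reduction $\bar g\ne z$ in $k[z]$. Let $H_g(M)\subseteq H(M)$ consist of the elements killed by a power of the maximal ideal $(t,g)$. This is again an $R$-linear functor.

A finitely generated $R[z]$-module has finitely many associated primes, and there are infinitely many choices of $\bar g$. So we can choose $g$ with $H_g(GK)=0$ for all $K\in\mathcal K$. Then $H_gG$ factors through $\mathcal S(\Lambda)/\mathcal K$. Since $G$ is dense, it suffices to find $M\in\mathcal A_n$ with $t^{d-1}H_g(M)\ne0$.

Let $V=R[\zeta]/(g(\zeta))$, in which $\zeta$ is a unit. Let $M$ be the graded $A_R\otimes_RV$-module with generators $x,y$ of degrees $2d,4d$ and relations
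$$\beta^2x=0,\qquad\alpha^2y=0,\qquad\alpha^2x=\pi y,\qquad\zeta\beta^2y=\pi x.$$
These imply $\alpha^4x=0$ and $\beta^4y=0$. So $M$ is concentrated in degrees $1,\dots,6d-1$, and lies in $\mathcal A_n$.

In degree $2d$, the module $M$ is generated over $V$ by $x$ and $\beta^2y$, subject to
$$\pi^2x=0,\qquad\pi^2\beta^2y=0,\qquad\pi^2x=\pi\beta^2y,\qquad\zeta\beta^2y=\pi x.$$
Hence $M_{2d}=Vx\cong V/(\pi^2)$. In the same way $M_{4d}=Vy\cong V/(\pi^2)$. Therefore $H(M)$ is the cokernel of the matrix
$$\pi\begin{pmatrix}1&z/\zeta\\1&1\end{pmatrix}\quad\text{over }B=(V/(\pi^2))[z].$$
This matrix is equivalent to $\operatorname{diag}(\pi,\pi(z-\zeta))$. So $H(M)$ contains the $R[z]$-submodule
$$\pi B/\pi(z-\zeta)B\cong R[z]/(t^d,g).$$
This submodule lies in $H_g(M)$ and is not killed by $t^{d-1}$.

For $\Lambda=\mathbb Z/p^n$ with $n\ge12$ we have $d\ge2$, so $p$ does not annihilate $\mathcal S(\Lambda)/\mathcal K$. Equivalences of additive categories are additive, and the last assertion follows. ∎
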